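# Colonel Blotto without Regret in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beaglehole, Hopkins, Kane, Liu and Lovett gave a learner for Colonel Blotto with $n$ troops and $k$ battlefields that has regret $O(\sqrt{Tk\log n})$ and runs in time $\tilde O(kT^3\log n)$. We give a learner with regret $O(\sqrt{T\log k\log n})$ that runs in time $\tilde O(kT\log^3n)$, nearly the time needed to write down its moves. The cost of an $\varepsilon$-equilibrium drops from $\tilde O(k^4\varepsilon^{-6}\log^4n)$ to $\tilde O(k\varepsilon^{-2}\log^4n)$. A slower variant attains the optimal regret $\Theta(\sqrt{T\log n})$. We also improve the best known bound for small budgets and high accuracy.

## 1. Setting and results

There are $k\ge2$ battlefields with known weights $w_h>0$, normalized so that $\sum_h w_h=1$. A learner with $n\ge2$ troops chooses allocations from $X=\{x\in\mathbb Z_{\ge0}^k:\sum_hx_h=n\}$.

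In round $t$, an adversary who sees all earlier rounds picks nondecreasing functions $f_h^t:\{0,\dots,n\}\to[0,1]$. Simultaneously the learner picks $x^t\in X$. It earns $r^t(x^t)$, where
$$r^t(x)=\sum_hw_hf^t_h(x_h),$$
and may then query the functions $f^t_h$. Its regret is $\max_{x\in X}\sum_{t\le T}(r^t(x)-r^t(x^t))$.

In a *monotone allocation game*, each of $m$ players has its own weights and a budget of at most $n$, and its payoff has the above form once the other players' allocations are fixed. In Colonel Blotto, $f_h$ is $0$ below the highest opposing bid and $1$ above it. Ties are shared equally or broken by a fixed priority.

An $\varepsilon$-coarse correlated equilibrium ($\varepsilon$-CCE) is a distribution on profiles from which no player gains more than $\varepsilon$ by switching to a fixed allocation. In a two-player constant-sum game, its marginals form a $2\varepsilon$-Nash equilibrium.

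As in [1], we use unit-cost real arithmetic, including exponentials and logarithms. Uniform random draws and payoff queries also have unit cost. The notation $\tilde O$ hides factors polynomial in $\log(kmT/\varepsilon\delta)$ and $\log\log n$, where $\delta$ is the failure probability. It does not hide powers of $\log n$.

### Previous results

Beaglehole et al. [1] approximately sample the randomized weighted majority distribution. They obtain regret $O(\sqrt{Tk\log n})$ in time $\tilde O(kT\min\{T^2,n\}\log n)$. To my knowledge, their bounds remain the best for discrete Blotto among algorithms polylogarithmic in $n$. Kontogiannis et al. [2] compute an $\varepsilon$-CCE in time $mnk^3/\varepsilon$, up to logarithms.

Recent work treats related but different problems. Bichler and Ghosh [3] approximately solve the *continuous* two-player constant-sum game in $\tilde O(k+\min\{k,1/\varepsilon\}^2\varepsilon^{-5})$ operations. Hardness and approximation of Nash equilibria in general-sum or multiplayer Blotto are studied in [4, 5].

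### New results

**Theorem 1 (main).** There is a learner whose regret, with probability at least $1-\delta$, is
$$O\Big(\sqrt{T(\log k\log n+\log(1/\delta))}\Big),$$
and whose expected total running time is $\tilde O(kT\log^3n)$.

**Corollary 2.** An $\varepsilon$-CCE of an $m$-player monotone allocation game can be computed with probability $1-\delta$ in expected time $\tilde O(mk\varepsilon^{-2}\log^4n)$. For two-player constant-sum games, the same holds for an $\varepsilon$-Nash equilibrium.

**Theorem 3.** Regret $O(\sqrt{T\log(n/\delta)})$ is attainable with probability $1-\delta$ in expected time $\tilde O(kT^2\log^3n)$. For every $k\ge2$ and $T\ge\log_2n$, there is a Blotto game in which every learner can be forced to have expected regret $\Omega(\sqrt{T\log n})$.

**Theorem 4.** For Blotto with a fixed number of players, an $\varepsilon$-CCE can be computed deterministically in time $nk\varepsilon^{-1}\operatorname{polylog}(nk/\varepsilon)$.

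The table compares the bounds for two players. Its last row also omits powers of $\log n$.

| | Previous | This paper |
|---|---|---|
| Regret in time polylogarithmic in $n$ | $\sqrt{Tk\log n}$ [1] | $\sqrt{T\log k\log n}$ |
| Time for $T$ rounds | $kT^3\log n$ [1] | $kT\log^3n$ |
| $\varepsilon$-equilibrium | $k^4\varepsilon^{-6}\log^4n$ [1] | $k\varepsilon^{-2}\log^4n$ |
| $\varepsilon$-equilibrium, small $n$ | $nk^2\varepsilon^{-2}$ [1], $nk^3\varepsilon^{-1}$ [2] | $nk\varepsilon^{-1}$ |

The earlier regret bound is nontrivial only when $T\ge k\log n$. In that range, the second row improves by a factor of at least $k^2$, up to hidden factors. Section 7 shows that, under the $(\min,+)$-convolution hypothesis, the exponent of $\varepsilon$ in Corollary 2 is optimal for monotone allocation games.

### Method and credit

Our learner is not randomized weighted majority. It splits its budget down a balanced binary tree, using a softmax at each node with temperature proportional to the weight below the node. This is a dilated entropy in the sense of [6].

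Its partition functions can be approximated by step functions, as in [1]. Doing so costs about $T$ per node, and the approximation becomes stale after about $\sqrt T$ rounds. The main new idea removes the need for frequent recomputation.

Each node receives a *fallback* option, which passes its budget to a copy of the learner restarted at the last recomputation. No split can have gained much more than this copy since then. Hence the stale distribution, mixed with the fallback, still dominates the current one and can serve as a rejection-sampling proposal. The copy is implemented recursively.

Restarts at several time scales come from adaptive regret [7]. Here they are used to save computation. The remaining approximation error is removed by Bernoulli factories [8], which were applied to softmax sampling in [9].

## 2. The ideal learner

### Reduction to thresholds

We may assume that each $f_h^t$ is a *threshold* $\mathbf 1[\,\cdot\ge z]$, with $z\in\{0,\dots,n+1\}$. To see this, draw an independent uniform $U_t\in(0,1]$ and replace $f_h^t$ by $\tilde f_h^t=\mathbf 1[f_h^t\ge U_t]$. Binary search finds this threshold, and its expectation is $f_h^t$.

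Let $Z_h=\max_z\sum_t(f_h^t-\tilde f_h^t)(z)$. Hoeffding's lemma gives $\mathbb E e^{\theta Z_h}\le(n+1)e^{\theta^2T/8}$ for $\theta>0$. By Jensen's inequality, the same bound holds for $\sum_hw_hZ_h$. Azuma's inequality controls the change in the learner's own reward. So the replacement adds $O(\sqrt{T\log(n/\delta)})$ regret, except with probability $\delta/4$.

### Parameters

Set
$$D=\lceil\log_2k\rceil,\qquad L=D\ln(n+2),\qquad G=D+\lceil\log_2T\rceil+1,\qquad\gamma=\frac1{100G^3}.$$
Let $B$ be the least power of two with $B\ge L^2/\gamma^4$, and put
$$\lambda=B^{-1/2},\qquad\beta=\frac{L}{3DB},\qquad K=\frac4\beta.$$
Then $B=\tilde O(L^2)$, $K=\tilde O(L)$, and
$$\lambda L\le\gamma^2,\qquad3D\beta=L/B\le\gamma,\qquad\lambda\ln K\le\gamma.\tag{1}$$
The last inequality uses $\ln K\le\ln(12B)\le B^{1/4}$, which holds because $B^{1/4}\ge800$.

Start with the power of two in $(T,2T]$ and divide repeatedly by $B$ until the result is at most $B$. Call the resulting sequence $T_J>\dots>T_1$, and set $T_0=1$. Note that $D+J\le G$.

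A *$j$-epoch* is a block of the partition of time into consecutive intervals of length $T_j$. Let $\sigma_j(t)$ be the first round of the $j$-epoch containing $t$. For $j\ge1$, define
$$\eta_j=\sqrt{L/T_j},\qquad M_j=\sqrt{LT_j}+L,\qquad c_j^t=L+\frac LB N_j^t+\frac{\eta_j^2}8\big(t-\sigma_j(t)\big).$$
Here $N_j^t\in\{1,\dots,B\}$ is the index of the current $(j-1)$-epoch within the current $j$-epoch. Put $c_0^t=0$. Then $\eta_j=\lambda\eta_{j-1}$ for $j\ge2$, and
$$0\le c_j^t\le3L,\qquad\lambda c_j^t\le\gamma.\tag{2}$$

### Three families of functions

Place the battlefields at the leaves of a full binary tree of height $D$. Let $W_v$ be the total weight below $v$. For an internal node $v$, write $u,u'$ for its children, and put $a=W_u/W_v$ and $a'=1-a$. For functions on $\{0,\dots,n\}$, define at $v$
$$(A\oplus A')(b)=\ln\sum_{z=0}^b\exp\big(aA(z)+a'A'(b-z)\big).$$

Fix a round $t$ and a scale $j\ge1$. We omit indices that are clear from context.

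**Plain values.** At a leaf, $H^t_{h,j}=\eta_j\sum_{\sigma_j(t)\le s<t}f_h^s$. At an internal node, $H_v=H_u\oplus H_{u'}$.

**Snapshots.** Let $t_0=\sigma_{j-1}(t)$. Obtain $P^t_{v,j}$ by running the recursion for $H^{t_0}_{v,j}$ and rounding up to a multiple of $\gamma$ at every node. Thus $P_{v,j}$ changes only when a $(j-1)$-epoch begins.

**Values with fallback.** Put $Y_{v,0}=0$ at every node, and $Y_{h,j}=H_{h,j}$ at leaves. An internal node with budget $b$ has the *split options* $z=0,\dots,b$ and the *fallback option* $\bot$. Their scores are
$$s(z)=aY_{u,j}(z)+a'Y_{u',j}(b-z),$$
$$s(\bot)=\ln\beta+P_{v,j}(b)+\lambda\big(Y_{v,j-1}(b)-c_{j-1}\big).$$
Define
$$Y_{v,j}(b)=\ln\sum_oe^{s(o)},\qquad p(o)=e^{s(o)-Y_{v,j}(b)}.\tag{3}$$

All three families are nondecreasing in $b$. Since $a+a'=1$, the unrounded recursions are monotone and nonexpansive in the sup norm, as functions of the leaf values and fallback scores. Consequently,
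$$0\le H\le Y,\qquad H^{t_0}\le P^t\le H^{t_0}+G\gamma,\qquad0\le P_{v,j}\le\eta_jT_j+L+1\le2M_j.\tag{4}$$

### The distribution played

We define a distribution $\mu^t_{v,j,b}$ on allocations of $b$ troops below $v$. If $v$ is a leaf or $j=0$, put all troops on the leftmost leaf. Otherwise draw an option from $p$:

- For a split $z$, draw independently from $\mu^t_{u,j,z}$ and $\mu^t_{u',j,b-z}$.
- For $\bot$, draw from $\mu^t_{v,j-1,b}$.

The ideal learner plays $\mu^t=\mu^t_{\mathrm{root},J,n}$, which depends only on $f^1,\dots,f^{t-1}$. Let $R^t_{v,j}(b)\in[0,1]$ be the expectation of $\sum_{h\text{ below }v}(w_h/W_v)f^t_h(x_h)$ under $\mu^t_{v,j,b}$.

## 3. Analysis of the ideal learner

**Lemma 5 (smoothness).** At one scale, replace the leaf values and fallback scores by affine functions of a parameter $\theta$. Fallback options may also be absent.

Consider the following walk from $(v,b)$. It draws an option from $p$. After a split $z$, it moves to $(u,z)$ with probability $a$ and to $(u',b-z)$ otherwise. It stops at a leaf or a fallback. Let $\Xi$ be the slope of the affine function at which it stops. Then
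$$\partial_\theta Y_v(b)=\mathbb E\,\Xi,\qquad0\le\partial_\theta^2Y_v(b)\le\operatorname{Var}\Xi.$$

*Proof.* Induct on height. The claim is clear at leaves. Differentiating (3) gives
$$\partial Y=\mathbb E_o[\partial s(o)],\qquad\partial^2Y=\mathbb E_o[\partial^2s(o)]+\operatorname{Var}_o(\partial s(o)).$$
By induction, $\partial s(o)=\mathbb E[\Xi\mid o]$. Also $0\le\partial^2s(o)\le\operatorname{Var}(\Xi\mid o)$, because the variance of a mixture is at least the average of the variances. The law of total variance finishes the proof. ∎

**Lemma 6 (restarts).** If $j\ge1$ and $t$ begins a $(j-1)$-epoch, then $Y^t_{v,j}\le H^t_{v,j}+L/B$. If $j\ge0$ and $t$ begins a $j$-epoch, then $Y^t_{v,j}\le c_j^t$.

*Proof.* Induct on $j$. The case $j=0$ is trivial.

Suppose $t$ begins a $(j-1)$-epoch. Then $Y_{v,j-1}\le c_{j-1}$, so (4) gives $e^{s(\bot)}\le3\beta e^{H_v(b)}$. By induction on the height $d$ of $v$,
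$$e^{Y_v}\le(1+3\beta(d-1))e^{H_v}+3\beta e^{H_v}=(1+3\beta d)e^{H_v}.$$
Since $3\beta D=L/B$, the first claim follows. If $t$ also begins a $j$-epoch, the leaf values vanish. Hence $H_v\le L$ and $Y_v\le L+L/B=c_j^t$. ∎

**Lemma 7 (progress).** If $j\ge1$ and $t,t+1$ lie in the same $j$-epoch, then
$$\big(Y^{t+1}_{v,j}(b)-c_j^{t+1}\big)-\big(Y^t_{v,j}(b)-c_j^t\big)\le\eta_jR^t_{v,j}(b).$$

*Proof.* Induct on $j$. In the scale-$j$ recursion at time $t$, raise each leaf value by $\theta\eta_jf_h^t(b)$ and each fallback score by $\theta\eta_jR^t_{v,j-1}(b)$. Call the result $Y[\theta]$.

All slopes lie in $[0,\eta_j]$. By Lemma 5 and the definition of $\mu$, the first derivative at $0$ is $\eta_jR^t_{v,j}(b)$. The second derivative is at most $\eta_j^2/4$ throughout. Thus
$$Y[1]\le Y^t+\eta_jR^t_{v,j}(b)+\eta_j^2/8.$$

Suppose $t$ and $t+1$ lie in the same $(j-1)$-epoch. Then $j\ge2$ and the scale-$j$ snapshots do not change. By induction, each actual fallback score rises by at most $\lambda\eta_{j-1}R^t_{v,j-1}(b)=\eta_jR^t_{v,j-1}(b)$. Monotonicity gives $Y^{t+1}\le Y[1]$, while $c_j$ rises by $\eta_j^2/8$.

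Otherwise $t+1$ begins a $(j-1)$-epoch. Lemma 6 gives $Y^{t+1}\le H^{t+1}+L/B\le Y[1]+L/B$, while $c_j$ rises by $\eta_j^2/8+L/B$. ∎

Sum Lemma 7 over $t\le T$ at the root, with $j=J$ and $b=n$. We have $Y^1\le c_J^1$ and $c_J^{T+1}\le3L$. Also $Y^{T+1}\ge H^{T+1}\ge\eta_J\max_x\sum_tr^t(x)$. Therefore, for every reward sequence,
$$\max_x\sum_{t\le T}r^t(x)-\sum_{t\le T}\mathbb E_{\mu^t}r^t\le\frac{3L}{\eta_J}\le3\sqrt{2LT}.\tag{5}$$

### Stale snapshots remain good proposals

Fix an internal node $v$, a scale $j\ge1$ and a budget $b$. Let $b^+$ be the largest budget with $P_v(b^+)=P_v(b)$. Define a distribution on $\{0,\dots,b^+\}$ by
$$q(z)\propto\exp\big(aP_u(z)+a'P_{u'}(b^+-z)\big).$$
Its normalizing constant is at most $e^{P_v(b)}$. Since $P_{u'}$ is nondecreasing, for $z\le b$ we have
$$q(z)\ge\exp\big(aP_u(z)+a'P_{u'}(b-z)-P_v(b)\big).\tag{6}$$
The *proposal* $Q$ returns $\bot$ with probability $1/2$ and otherwise draws from $q$. A proposed $z>b$ is treated as an option of weight zero. Note that $Q$ depends only on the snapshots.

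**Lemma 8 (domination).** In every round, $p(o)\le KQ(o)$ for all options $o$. Moreover,
$$-\ln K\le Y_{v,j}-P_{v,j}-\lambda Y_{v,j-1}\le1.\tag{7}$$

*Proof.* We show by induction on the height $d$ of $v$ that
$$e^{Y_{v,j}(b)}\le(1+d\beta)\,E,\qquad\text{where }E=e^{P_{v,j}(b)+\lambda Y_{v,j-1}(b)}.$$
At a leaf, this follows from $Y^t_{h,j}=H^{t_0}_{h,j}+\lambda Y^t_{h,j-1}$.

At an internal node, every split satisfies
$$aY_{u,j-1}(z)+a'Y_{u',j-1}(b-z)\le Y_{v,j-1}(b).$$
This follows from (3) when $j\ge2$, and both sides are zero when $j=1$. Combining it with the induction hypothesis and (6) gives
$$e^{s(z)}\le(1+(d-1)\beta)\,q(z)E.\tag{8}$$
Also $e^{s(\bot)}\le\beta E$. Summing over options completes the induction.

In the other direction, (2) gives $e^{Y_{v,j}(b)}\ge e^{s(\bot)}\ge\beta e^{-\gamma}E$. This proves (7). Dividing (8) by this bound yields $p(z)\le(2/\beta)q(z)=KQ(z)$. Finally, $p(\bot)\le1\le KQ(\bot)$. ∎

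Iterating (7) and using (4), we obtain
$$0\le Y_{v,j}\le6M_j,\qquad\Big|Y_{v,j}-\sum_{i=1}^j\lambda^{j-i}P_{v,i}\Big|\le2\ln K.\tag{9}$$

### Values change slowly

Set $\ell_1=1$. For $j\ge2$, let $\ell_j$ be the largest power of two not exceeding $\min\{T_{j-1},\gamma/\eta_j\}$. This minimum is at least $1$, because $T_j\ge B$. Partition time into consecutive *$j$-windows* of length $\ell_j$.

**Lemma 9 (drift).** Within a $j$-window, $Y^t_{v,j}(b)$ varies by at most $8\gamma$.

*Proof.* Assume $j\ge2$ and write $\ell=\ell_j$. Leaf values vary by at most $\eta_j\ell\le\gamma$. By nonexpansiveness, it suffices to bound the variation of the fallback scores.

The snapshot $P_{v,j}$ is constant in the window, and $\lambda c_{j-1}\in[0,\gamma]$. By (9) and (1), $\lambda Y_{v,j-1}$ is always within $2\gamma$ of $\Sigma=\sum_{1\le i<j}\lambda^{j-i}P_{v,i}$. All interval lengths are powers of two, so each $i$ falls into one of three cases.

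- If $\ell\le T_{i-1}$, then $P_{v,i}$ is constant in the window.
- If $T_{i-1}<\ell\le T_i$, the window lies in one $i$-epoch and contains the relevant snapshot times. So $P_{v,i}$ varies by at most $\eta_i\ell+1$. This case occurs for at most one $i$.
- If $T_i<\ell$, then $P_{v,i}$ varies by at most $\eta_iT_i+L+1$, by (4). These $T_i$ sum to less than $\ell$.

Since $\lambda^{j-i}\eta_i=\eta_j$, the sum $\Sigma$ varies by at most $2\eta_j\ell+2\lambda(L+1)\le3\gamma$. The total variation of a fallback score is thus at most $\gamma+4\gamma+3\gamma$. ∎

## 4. Implementation

For each leaf and scale, store the thresholds of the current epoch in a balanced search tree. This gives exact leaf values in time $O(\log T)$. Step functions are stored as sorted lists of breakpoints. Let $\xi>0$ be a failure probability, to be fixed later with $\log(1/\xi)=\tilde O(1)$.

### 4.1 Snapshots

**Lemma 10.** All snapshots, together with data structures that sample and evaluate any proposal $Q$ in time $\tilde O(1)$, can be built in total time $\tilde O(kTL^3)$.

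*Proof.* By (4), a scale-$j$ snapshot has $O(M_j/\gamma)$ steps. Given the children's snapshots, write
$$e^{aP_u(z)}=\sum_id_i\mathbf 1[z\ge z_i],\qquad e^{a'P_{u'}(z)}=\sum_{i'}d'_{i'}\mathbf 1[z\ge z'_{i'}].$$
Then
$$e^{(P_u\oplus P_{u'})(b)}=\sum_{i,i'}d_id'_{i'}\max\{0,\,b-z_i-z'_{i'}+1\}.$$
Sort the $\tilde O(M_j^2)$ sums $z_i+z'_{i'}$, and take prefix sums of the slopes and intercepts. Each evaluation now costs $\tilde O(1)$.

Binary search finds all steps of $P_v$ in time $\tilde O(M_j\log n)=\tilde O(M_j^2)$. The same search works at leaves. For each of the $\tilde O(M_j)$ possible endpoints $b^+$, the distribution $q$ has $\tilde O(M_j)$ constant pieces. Store their cumulative masses.

Thus one snapshot costs $\tilde O(M_j^2)$ per node. There are at most $2T/T_{j-1}$ snapshots at scale $j$, and $M_j^2/T_{j-1}\le2LB+2L^2=\tilde O(L^3)$. ∎

### 4.2 Approximate current values

Put $\alpha=10G\gamma=1/(10G^2)$.

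**Lemma 11.** We can maintain nondecreasing step functions $\bar Y_{v,j}$ with $|\bar Y_{v,j}-Y^t_{v,j}|\le\alpha$ in every round, in total time $\tilde O(kTL^3)$. This holds as long as none of $\operatorname{poly}(k,T,L)$ random estimates fails. Each estimate fails with probability at most $\xi$, given that no earlier one has failed.

*Proof.* At leaves and at scale $0$, use exact values. Rebuild the other scale-$j$ tables at the start of each $j$-window. Process scales in increasing order and nodes from the bottom up. We show that a new table has error at most $5G\gamma$. By Lemma 9, its error then stays below $\alpha$ throughout the window.

If the window begins a $(j-1)$-epoch, take $\bar Y=P$. By (1), (4) and Lemma 6, the error is at most $G\gamma$.

Otherwise, substitute the current tables for the $Y$ values in the scores. Call the resulting scores $\tilde s(o)$, and let $\tilde Y(b)=\ln\sum_oe^{\tilde s(o)}$. This function is nondecreasing.

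Suppose inductively that the children of a node of height $d$ have error at most $5(d-1)\gamma$. The fallback score has error at most $\lambda\alpha\le\gamma$. So all scores, and $\tilde Y$ itself, have error at most $(5d-4)\gamma\le\alpha$.

For $o\sim Q$, the variable $e^{\tilde s(o)}/Q(o)$ has mean $e^{\tilde Y(b)}$. By Lemma 8, it is at most $2K$ times its mean. A Chernoff bound shows that $O(K\gamma^{-2}\log(1/\xi))$ samples estimate $\tilde Y(b)$ within $\gamma$, except with probability $\xi$.

Estimate $\tilde Y$ at $0$ and $n$. Recursively bisect each interval that has an interior integer and whose endpoint estimates differ by more than $3\gamma$. Across each bisected interval, $\tilde Y$ increases by more than $\gamma$. By (9), only $O(M_j/\gamma)$ intervals are bisected at each of the $O(\log n)$ depths.

Assign to $b$ the largest estimate made at a point at most $b$. This table is nondecreasing and within $4\gamma$ of $\tilde Y$. Its error is therefore at most $5d\gamma$, as required.

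Such a rebuild costs $\tilde O(M_jK\log n)=\tilde O(M_jL^2)$ per node. It is needed only if $\ell_j<T_{j-1}$. In that case $j\ge2$, $\ell_j>\gamma/(2\eta_j)$ and $M_j\eta_j\le2L$. The cost per node per round is $\tilde O(M_jL^2/\ell_j)=\tilde O(L^3)$. ∎

### 4.3 From approximate values to accurate samples

Sampling directly from the tables would not be accurate enough for $\sqrt T$ regret. We correct their error using a known Bernoulli factory [8].

Given a coin with heads probability $\pi>0$ and an exponent $\kappa\in(0,1]$, flip the coin repeatedly. On heads, return $1$. After the $i$-th tail, return $0$ with probability $\kappa/i$ and otherwise continue. By the binomial series, the probability of returning $1$ is
$$\pi\sum_{i\ge0}(1-\pi)^i\prod_{l=1}^i(1-\kappa/l)=\pi\cdot\pi^{\kappa-1}=\pi^\kappa.$$
The expected number of flips is at most $1/\pi$.

**Lemma 12.** Given tables with error at most $\alpha$, we can sample $\mu^t$ exactly in expected time $\tilde O(kL)$, using an expected $\tilde O(k)$ auxiliary Bernoulli draws. Each auxiliary draw can be simulated within total variation distance $\xi$ in time $\tilde O(L)$.

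*Proof.* Call $g=(v,j)$ a *gate*. Its rank $\rho(g)$ is $0$ if $v$ is a leaf or $j=0$, and is $\operatorname{height}(v)+j\le G$ otherwise. Each option's score is a known constant plus a combination of at most two values $Y_{g'}(b')$ of lower rank, called its *inputs*. The coefficients are positive and sum to at most $1$.

Define $\hat Y_g=\bar Y_g+(3\rho(g)+1)\alpha$. Then
$$3\rho(g)\alpha\le\hat Y_g-Y_g\le(3\rho(g)+2)\alpha\le1/G.\tag{10}$$
At a gate of positive rank $\rho$, let $\hat s$ be the scores computed from $\hat Y$, and let $\hat Z=\sum_oe^{\hat s(o)}$. By (10), $0\le\hat s-s\le(3\rho-1)\alpha$. Together with Lemma 8, this gives
$$e^{Y_g(b)}\le\hat Z\le e^{\hat Y_g(b)-\alpha},\qquad A(o):=\frac{e^{\hat s(o)-\hat Y_g(b)}}{Q(o)}\le K.\tag{11}$$

We construct a procedure $\mathrm{Coin}(g,b)$ with heads probability $e^{Y_g(b)-\hat Y_g(b)}\ge e^{-1/G}$. At rank $0$ this probability is known exactly. At positive rank, first run the following *trial*.

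1. Draw $o\sim Q$ and keep it with probability $A(o)/K$. Repeat until an option is kept. The result has law $e^{\hat s(o)}/\hat Z$. By (10) and (11), this takes at most $eK$ attempts in expectation.
2. For each input $(g',b')$ of $o$, with coefficient $\kappa$, apply the factory with exponent $\kappa$ to $\mathrm{Coin}(g',b')$. The trial succeeds if all results are $1$.

Step 2 succeeds with probability $e^{s(o)-\hat s(o)}$. So the trial succeeds with probability $e^{Y_g(b)}/\hat Z\ge1/e$. Conditional on success, its option has law exactly $p$.

The coin shows heads if the trial succeeds and an independent auxiliary Bernoulli draw of mean $\hat Ze^{-\hat Y_g(b)}$ equals $1$. This gives the required probability.

Let $C(g)$ be the maximum over $b$ of the expected number of Coin calls, counting the initial call. By Wald's identity,
$$C(g)\le1+e^{1/G}\max_o\sum_{g'\text{ input of }o}C(g').$$
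If $k_v$ is the number of leaves below $v$, induction on rank gives $C(g)\le k_v(\rho(g)+1)e^{\rho(g)/G}=O(Gk_v)$.

To sample $\mu^t$, follow its recursive definition and repeat trials until success at each gate reached. Each gate is reached at most once. The expected number of trials and calls is therefore $\sum_{v,j}O(Gk_v)=O(G^3k)$. Each has expected local cost $\tilde O(K)$.

It remains to simulate an auxiliary draw. Its mean is $\mathbb E_QA(o)\le e^{-\alpha}$. Let $\bar A$ be the average of $O(K\alpha^{-2}\log(K/\xi))$ independent copies of $A(o)$, and return $1$ with probability $\min\{\bar A,1\}$. The error is at most $K\Pr[\bar A>1]\le\xi$, by a Chernoff bound. ∎

### 4.4 Proofs of Theorem 1 and Corollary 2

Consider an idealized run in which the auxiliary draws are exact. If an estimate in Lemma 11 fails, let this run continue by sampling $\mu^t$ at no cost. In this run, $x^t$ always has law $\mu^t$ conditional on the past. By (5) and Azuma's inequality, its regret is $O(\sqrt{T(L+\log(1/\delta))})$, except with probability $\delta/4$.

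By Lemmas 10–12, its expected work is at most some $\mathcal T=\tilde O(kTL^3)$, charging each auxiliary draw its simulation cost. The expected number of estimates and auxiliary draws is $\operatorname{poly}(k,T,L)$, independently of $\xi$. Choose $\xi=\delta/\operatorname{poly}(k,T,L)$ so that the real and idealized runs can be coupled to agree except with probability $\delta/8$.

If the real run exceeds $8\mathcal T/\delta$ operations, stop computing and play a fixed allocation. By Markov's inequality, this adds at most $\delta/8$ to the failure probability. The expected work is then $O(\mathcal T)$. Including the threshold reduction proves Theorem 1.

For Corollary 2, run one learner per player, with failure probability $\delta/m$, for $T=O((L+\log(m/\delta))/\varepsilon^2)$ rounds. Every regret is then at most $\varepsilon T$. This says exactly that the uniform distribution on the played profiles is an $\varepsilon$-CCE. In Blotto, recording the top two bids and their multiplicities on each battlefield takes $O(mk)$ time per round and makes each payoff query constant time. ∎

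## 5. Optimal regret: proof of Theorem 3

### Upper bound

We learn each battlefield without a budget constraint and use Theorem 1 to restore feasibility. This follows the pattern of constraint-removal reductions [10]. Unconstrained marginals with threshold penalties are also used for offline computation in [3].

We use the standard fact that Hedge over $N$ actions with rewards in $[-1,1]$ has regret $O(\sqrt{S\log N})$ in $S$ rounds [11]. For a tuple $\nu=(\nu_h)$ of distributions, write $\langle f,\nu\rangle=\sum_hw_h\mathbb E_{\nu_h}f_h$, extended linearly. We identify allocations, and distributions on allocations, with their marginals.

Let $\zeta=\sqrt{\ln(n+2)/T}$. Given any tuple $\pi$, we compute a distribution $\nu$ on $X$ and a tuple $g$ of $[0,1]$-valued functions such that
$$\langle g,x-\pi\rangle\le\langle f,\nu-\pi\rangle+\zeta\quad\text{for all }x\in X\text{ and all threshold tuples }f.\tag{12}$$

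To do so, simulate $S$ inner rounds. In round $s$, the learner of Theorem 1 plays $x^s$. Simultaneously, for each $h$, a Hedge learner draws a threshold $g_h^s$. The first learner receives the reward functions $g^s$. The Hedge learner charges each threshold $\phi$ the loss $\phi(x_h^s)-\phi(y_h^s)$, where $y_h^s\sim\pi_h$ is a fresh sample.

Take $S=O((L+\log(kT/\delta))/\zeta^2)=\tilde O(T)$. Apply the two regret bounds, Azuma's inequality, and a union bound over battlefields and thresholds. Except with probability $\delta/(4T)$, for all $x$ and $f$,
$$\frac1S\sum_s\langle g^s,x-\pi\rangle-\frac\zeta2\le\frac1S\sum_s\langle g^s,x^s-\pi\rangle\le\frac1S\sum_s\langle f,x^s-\pi\rangle+\frac\zeta2.$$
So (12) holds with $g=\frac1S\sum_sg^s$ and $\nu$ uniform on the $x^s$.

In the actual game, keep a Hedge distribution $\pi_h^t$ on $\{0,\dots,n\}$ for each battlefield. In round $t$, compute $(\nu^t,g^t)$ from $\pi^t$, play a sample from $\nu^t$, and update $\pi_h^t$ with reward $f_h^t-g_h^t$. By (12), for every $x\in X$,
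$$\sum_t\langle f^t,x-\nu^t\rangle\le\sum_t\langle f^t-g^t,x-\pi^t\rangle+\zeta T=O(\sqrt{T\log n}).$$
Here we used $\sum_hw_h=1$. Azuma's inequality and the threshold reduction give the stated bound on realized regret.

Each inner Hedge update consists of $O(1)$ interval multiplications, and each outer update of $O(S)$. A segment tree whose nodes are created on demand supports such a multiplication, or a sample, in time $O(\log n)$. The total expected time is $T\cdot\tilde O(kS\log^3n)$.

### Lower bound

We use the standard binary-search adversary [12]. Take $w_1=w_2\ge1/3$, and an opponent who has $kn$ troops and wins ties. Let $d=\lfloor\log_2n\rfloor$. Play $d$ phases of $\ell=\lfloor T/d\rfloor$ rounds, and give zero reward in any remaining rounds.

Maintain a dyadic interval, initially $[0,2^d)$, with midpoint $c$. In each round, the opponent flips a fair coin.

- On heads, it bids $c-1$ on field 1 and at least $n$ elsewhere.
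- On tails, it bids $n-c$ on field 2 and at least $n$ elsewhere.

No allocation wins a field in both cases. So the learner earns at most $w_1\ell/2$ per phase in expectation.

After each phase, keep the upper half of the interval if heads were in the majority, and the lower half otherwise. For the final remaining integer $z$, the allocation $(z,n-z,0,\dots,0)$ wins on the majority outcome of every phase. It earns $w_1(\ell/2+\Omega(\sqrt\ell))$ per phase in expectation. The expected regret is $\Omega(d\sqrt\ell)=\Omega(\sqrt{T\log n})$. ∎

## 6. Small budgets: proof of Theorem 4

We combine Lemma 5 with the clairvoyant updates of [13]. Let $w$ be the average of the players' weight vectors. Each player's payoff on field $h$ is then $w_h$ times a quantity in $[0,m]$. Put $\eta=1/(2m^2)$ and $\|f\|^2=\sum_hw_h\|f_h\|_\infty^2$.

For one player and a tuple $F$, run the plain recursion with leaf values $\eta F_h$. Let $\Phi(F)$ be $1/\eta$ times the root value at that player's budget. Let $\mu(F)$ be the associated distribution, without fallbacks.

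By Lemma 5, $\Phi$ is convex. Its derivative in direction $f$ is $\langle f,\mu(F)\rangle$, and its second derivative is at most $\eta\|f\|^2$. Hence its gradient is $\eta$-Lipschitz into the dual norm. In terms of marginals,
$$\Big(\sum_hw_h\|\mu(F)_h-\mu(F')_h\|_1^2\Big)^{1/2}\le\eta\|F-F'\|.\tag{13}$$

The values take one convolution per node to compute. The distributions of budgets at the nodes then take two correlations per node, working down the tree. The FFT therefore gives all marginals in time $O(kn\log n)$. For fixed $m$, prefix sums give all expected Blotto reward functions in time $O(kn)$.

Start with $F_i=0$ for each player $i$. For a profile $f$ of tuples, let $\Gamma(f)_i$ be the expected reward functions of player $i$ when each other player $j$ independently plays $\mu(F_j+f_j)$.

On each field, the sup-norm change in a reward function is at most $m$ times the sum of the $\ell_1$ changes in the opponents' marginals. By (13), $\Gamma$ is therefore a contraction in $\max_i\|f_i\|$, with factor $m^2\eta=1/2$. In $O(\log(m/\varepsilon))$ iterations we find $f$ with $\max_i\|\Gamma(f)_i-f_i\|\le\varepsilon/4$. Record $\mu_i^t=\mu(F_i+f_i)$ and $f_i^t=f_i$, update $F_i\leftarrow F_i+f_i$, and repeat.

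Convexity gives $\Phi(F_i+f_i)-\Phi(F_i)\le\langle f_i,\mu_i^t\rangle$. Also $\Phi(0)\le L/\eta$ and $\Phi(F)\ge\max_x\langle F,x\rangle$. Telescoping bounds the regret against the $f_i^t$ by $L/\eta$. Replacing them by the true rewards adds at most $T\varepsilon/2$.

After $T=\lceil2L/(\eta\varepsilon)\rceil$ rounds, the uniform mixture of the products $\bigotimes_i\mu_i^t$ is an $\varepsilon$-CCE. It is represented by its value tables, from which a profile can be sampled in time $O(nk)$. ∎

## 7. The exponent of $\varepsilon$ in Corollary 2

Given integer sequences $A,A',A''$ of length $N$ with entries in $[-U,U]$, consider deciding whether $A_i+A'_{i'}<A''_{i+i'}$ for some $i+i'<N$. This problem is subquadratically equivalent to $(\min,+)$-convolution [14]. The randomized $(\min,+)$-convolution hypothesis thus rules out time $N^{2-c}\operatorname{polylog}U$ for every $c>0$.

**Proposition 13.** Under this hypothesis, for no $c>0$ can an $\varepsilon$-CCE of every monotone allocation game be output, as a weighted list of profiles, in time $\varepsilon^{-2+c}\operatorname{polylog}n$. This holds even for $k=3$.

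*Proof.* Put $\Lambda=2U+1$ and $n=\Lambda(N+2)-1$. Use three equally weighted fields, and a player whose payoff ignores the other players. Reaching level $i\in\{0,\dots,N-1\}$ on the three fields costs, respectively,
$$\Lambda(i+1)+A_i,\qquad\Lambda(i+1)+A'_i,\qquad\Lambda(i+1)-A''_{N-1-i}.$$
These costs are positive and increasing in $i$. A field pays $(N+i)/(2N)$ for the highest level $i$ reached, and $0$ if none is reached. A payoff query takes time $O(\log N)$.

A payoff of at least $(4N-1)/(6N)$ is attainable exactly when three levels with $i+i'+i''=N-1$ are jointly affordable. That condition is $A_i+A'_{i'}<A''_{i+i'}$.

All payoffs are multiples of $1/(6N)$. So for $\varepsilon=1/(12N)$, the support of any $\varepsilon$-CCE contains an optimal allocation. Scanning the output decides the convolution problem. ∎

This lower bound concerns the general class in Corollary 2. It leaves open a better dependence on $\varepsilon$ for winner-takes-all payoffs.
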